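\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\nrm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclareMathOperator{\UMD}{UMD}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
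\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Vector-valued triangular Hilbert transform]{Weighted and vector-valued estimates for the triangular Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximally truncated triangular Hilbert transform is bounded as an operator
\[
L^{p_1}(w_1^{p_1};X_1)\times L^{p_2}(w_2^{p_2};X_2)\to L^p(w^p;X_1\cdot X_2)
\]
whenever $p_1,p_2\in(2,\infty)$, the Banach function spaces $X_j$ have $\UMD$ $2$-concavifications, and $w_j^{p_j}$ is an $A_{p_j/2}$ weight on the lines along which the $j$-th function is sampled. The exponent $2$ cannot be lowered, for the spaces or for the weights.

We deduce estimates in iterated Lebesgue spaces in the full Banach part of the range that Benea and Muscalu obtained for the bilinear Hilbert transform. We also determine the range of sparse bounds up to its boundary. That range is too small to imply our main result.
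\end{abstract}

\keywords{Triangular Hilbert transform, UMD, Banach function space, Muckenhoupt weights, extrapolation, sparse domination}
\subjclass[2020]{Primary: 42B20; Secondary: 42B25, 46E30}

\maketitle

\section{Introduction}

Weighted norm inequalities are a principal source of vector-valued estimates. Rubio de Francia showed that an operator which is bounded for all Muckenhoupt weights extends to functions with values in any $\UMD$ Banach function space. Lorist and Nieraeth \cite{LN19} proved the multilinear limited range form of this principle. Their central example was the bilinear Hilbert transform of Lacey and Thiele \cite{LT99}, for which weighted bounds had been found by Culiuc, Di Plinio and Ou \cite{CDO18} and by Cruz-Uribe and Martell \cite{CM18}. Iterated Lebesgue spaces had been treated by Benea and Muscalu \cite{BM16}.

The bilinear Hilbert transform is a special case of the \emph{triangular Hilbert transform}, whose truncations are
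\[
T_{s_0,s_1}(F_1,F_2)(x,y):=\int_{s_0<\abs{s}\le s_1}F_1(x+s,y)F_2(x,y+s)\frac{\dd s}{s},
\qquad T_*:=\sup_{0<s_0<s_1}\abs{T_{s_0,s_1}}.
\]
This operator arises in the study of two commuting transformations \cite{DT10}. Bounds for it imply Carleson's theorem and uniform bounds for the bilinear Hilbert transform \cite{KTZ15}. For a long time only estimates with a loss in the number of scales were available \cite{DKT19,ZK17}. In 2026 the bound $T_*\colon L^3\times L^3\to L^{3/2}$ was proven in \cite{OAI1}, see also \cite{OAI2}. Li, Liu, Wang and Wu \cite{LLWW26} extended it to $L^{p_1}\times L^{p_2}\to L^p$ for all $p_1,p_2\in(2,\infty)$. To our knowledge, no weighted or vector-valued estimates have been recorded.

For the bilinear Hilbert transform one can pass from sparse bounds to weights, and from weights to Banach function spaces. The sparse bounds of \cite{CDO18} hold for exponents $(r_0,r_1,r_2)$ arbitrarily close to $(1,2,2)$. For the triangular Hilbert transform this route is obstructed, since a sparse bound forces $1/r_i+1/r_j\le1$ for all $i\neq j$ (Proposition \ref{prop:sharp}). We show that the estimates associated with $(1,2,2)$ hold nonetheless, by replacing squares with line segments.

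We write $w\in A_p^{(1)}$, respectively $w\in A_p^{(2)}$, if $w$ is uniformly in $A_p(\R)$ on almost every horizontal, respectively vertical, line. As in \cite{LN19}, $X\in\UMD_{r,\infty}$ means that $X$ is $r$-convex and that its $r$-concavification $X^r$ is $\UMD$. For functions on $\R^2\times\Omega$, operators act on $F(\cdot,\omega)$ for each $\omega\in\Omega$ separately.

\begin{theorem}\label{thm:main}
Let $X_1,X_2\in\UMD_{2,\infty}$ be Banach function spaces over a $\sigma$-finite measure space $\Omega$ and put $X=X_1\cdot X_2$. Let $p_1,p_2\in(2,\infty)$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. Suppose that $w_j^{p_j}\in A^{(j)}_{p_j/2}$ for $j=1,2$ and put $w=w_1w_2$. Then
\[
\nrm{T_*(F_1,F_2)}_{L^p(\R^2,w^p;X)}\le C\prod_{j=1}^2\nrm{F_j}_{L^{p_j}(\R^2,w_j^{p_j};X_j)},
\]
where $C$ depends only on the $X_j$, the $p_j$ and the characteristics of the weights.
\end{theorem}

\begin{remark}~
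\begin{itemize}
\item The case $X_j=\C$, $w_j=1$ is \cite[Theorem A]{LLWW26}, which we do not use. No condition is imposed on $w_1$ in the vertical direction or on $w_2$ in the horizontal direction.
\item The theorem covers Lebesgue and Lorentz spaces with exponents in $(2,\infty)$ and their iterates. A more general version, which includes mixed norms, is Theorem \ref{thm:general}.
\item If the two occurrences of the exponent $2$, for $j=1$ and $j=2$, are replaced by $r_1$ and $r_2$ with $1/r_1+1/r_2>1$, then the statement is false, both for the weights and for the spaces. We do not decide the case $1/r_1+1/r_2=1$ with $r_1\neq r_2$.
\end{itemize}
\end{remark}

Theorem \ref{thm:main} yields bounds in iterated Lebesgue spaces under the same condition on the exponents as in \cite{BM16}, within the Banach range. It also gives weighted vector-valued bounds for the bilinear Hilbert transform that are uniform in the slopes. Moreover, we prove sparse bounds whenever $1/r_i+1/r_j<1$ for all $i\ne j$. These do not reach even the case $L^{10}(\ell^3)\times L^{10}(\ell^3)\to L^5(\ell^{3/2})$ of Theorem \ref{thm:main}.

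Our proof builds on earlier ideas. The heat flow of matrix traces, the comparison with the energy of a single kernel, and the cubic trace inequality are due to \cite{OAI1,OAI2}. They continue the telescoping arguments of Kova\v{c} \cite{Ko12} and Durcik \cite{Du15}. Energies of nearly quadratic growth, interpolation of resolvents, and the sorting of rows and columns by density appear in \cite{LLWW26}, and we use devices of the same kind. The testing inequality \cite[Proposition 2.3]{LLWW26} is a restricted type precursor of our sparse bound.

The new ingredient is Proposition \ref{prop:core}. The local estimate in \cite{LLWW26} assumes $L^q$ averages over squares. Tested on a set of density $\delta$, it gains the factor $\delta^{1-1/q}$ up to a logarithm, and this power is sharp. We assume only $L^2$ averages over segments, allow all three functions to change with the scale, and gain $\delta^{1-\eps}$ from the density along segments. This permits us to conjugate the operator by the averages of $A_1$ weights along lines, at all scales at once.

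\bigskip

The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:prel} contains background on weights, function spaces and the triangular form.
\item In Section \ref{sec:core} we estimate forms whose entries depend on the scale.
\item In Section \ref{sec:main} we prove an $A_1$ estimate and extrapolate it to Theorem \ref{thm:main}.
\item Section \ref{sec:appl} contains the applications and the examples showing sharpness.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Muckenhoupt weights on lines}
Let $e_1,e_2$ be the standard basis of $\R^2$. For $j\in\{1,2\}$ and $k\in\Z$ put
\[
\ip{F}^{(j)}_{q,k}(P):=\Bigl(2^{-k}\int_{\abs{s}\le2^k}\abs{F(P+se_j)}^q\dd s\Bigr)^{1/q},\qquad P\in\R^2,
\]
and let $M^{(j)}$ be the maximal operator in the direction $e_j$. A weight is a measurable function $\R^2\to(0,\infty)$. The following one-dimensional facts hold with constants depending only on $p$ and on a bound for the characteristic \cite[Chapter 7]{Gr14}, so they apply to $A_p^{(j)}$. If $w\in A_p$ with $p>1$, then $w^{1-p'}\in A_{p'}$ and $w\in A_{p-\eps}$ for some $\eps>0$. If $U\in A_1$, then there is a $\kappa>0$ such that for all intervals $I$
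\begin{equation}\label{eq:RH}
\Bigl(\frac1{\abs{I}}\int_IU^{1+\kappa}\Bigr)^{1/(1+\kappa)}\lesssim\essinf_IU.
\end{equation}

\subsection{Banach function spaces and the \texorpdfstring{$\UMD$}{UMD} property}
We follow the conventions of \cite[Section 2]{LN19}. In particular, function spaces have the Fatou property, $X^r$ consists of the $f$ with $\abs{f}^{1/r}\in X$, and $X_1\cdot X_2$ is the space of pointwise products with the factorization norm. The K\"othe dual is denoted by $X'$. We need three results.
\begin{enumerate}[(F1)]
\item For Banach function spaces $Y_1,Y_2$, the space $Y_1^{1/2}\cdot Y_2^{1/2}$ is a Banach function space with K\"othe dual $(Y_1')^{1/2}\cdot(Y_2')^{1/2}$ \cite{Lo69}.
\item If $Y$ is a $\UMD$ Banach function space, then so is $Y'$, and so is $Y^r$, after renorming, for all $r>1$ close to $1$ \cite[Theorem 4]{Ru86}.
\item If $Y$ is a $\UMD$ Banach function space, $p\in(1,\infty)$ and $w\in A_p(\R^d)$, then the lattice maximal operator is bounded on $L^p(\R^d,w;Y)$ \cite{Bo84,GMT93,Ru86}. By Fubini's theorem, $M^{(j)}$ is bounded on $L^p(\R^2,w;Y)$ for $w\in A_p^{(j)}$.
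\end{enumerate}

\subsection{The triangular form}
For a kernel $\psi$ on $\R$ and $F=(F_0,F_1,F_2)$ let
\[
\Lambda_\psi(F):=\int_{\R^3}F_0(x,y)F_1(x+s,y)F_2(x,y+s)\psi(s)\dd s\dd x\dd y.
\]
We write $\Lambda_{s_0,s_1}$ when $\psi(s)=\ind_{s_0<\abs{s}\le s_1}/s$, and $\Lambda_k:=\Lambda_{2^{k-1},2^k}$. With
\[
A(x,y):=F_0(x,y),\qquad B(y,z):=F_1(-y-z,y),\qquad C(z,x):=F_2(x,-x-z)
\]
we have
\begin{equation}\label{eq:sym}
\Lambda_\psi(F)=\int_{\R^3}A(x,y)B(y,z)C(z,x)\psi(-x-y-z)\dd x\dd y\dd z,
\end{equation}
which is cyclically symmetric. Horizontal averages of $F_1$ and vertical averages of $F_2$ become averages in $z$.

Let $\gamma_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$, and let $\Pi=\{\xi\in\R^3:\xi_x+\xi_y+\xi_z=0\}$ with Lebesgue measure in any two of the coordinates. For $\xi\in\Pi$, $t>0$ and $v\in\{x,y,z\}$ define
\[
\mathrm{d}\mu_v:=\gamma_t(v-\xi_v)\dd v,\qquad \mathrm{d}\nu_v:=\gamma_{2t}(v-\xi_v)\dd v,\qquad
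N_v:=\frac{v-\xi_v}{2\sqrt t},\qquad D_v:=N_v\frac{\mathrm{d}\mu_v}{\mathrm{d}\nu_v}.
\]
Then $\mu_v\le\sqrt2\,\nu_v$, $\sqrt t\,\partial_{\xi_v}\mu_v=N_v\mu_v$, and $\abs{D_v}\lesssim1$. Let
\[
\mb A\colon L^2(\nu_y)\to L^2(\nu_x),\qquad\mb B\colon L^2(\nu_z)\to L^2(\nu_y),\qquad\mb C\colon L^2(\nu_x)\to L^2(\nu_z)
\]
be the operators with kernels $A,B,C$, and put
\[
\Theta:=\tr(D_x\mb AD_y\mb BD_z\mb C).
\]
For operators, $\nrm{\cdot}$ is the operator norm and $\nrm{\cdot}_2$ the Hilbert--Schmidt norm. Splitting $\R$ into intervals of length $2^k$ shows that for $q\in\{1,2\}$ and $4^{k-1}\le t\le6\cdot4^k$
\begin{equation}\label{eq:tails}
\Bigl(\int_\R\abs{f(s)}^q\gamma_t(s-a)\dd s\Bigr)^{1/q}\lesssim\chi_k*\ip{f}_{q,k}(a),\qquad\chi_k(s):=2^{-k}e^{-2^{-k}\abs{s}}.
\end{equation}

A \emph{family} is a sequence of triples $F^k=(F_0^k,F_1^k,F_2^k)$, $k\in\Z$, of bounded, compactly supported functions that vanish for all but finitely many $k$. If $\Phi(\xi,t)$ is a quantity built from a triple, we write $\Phi^k$ for its value at $F^k$ and set
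\[
\mc I(\Phi):=\sum_k\int_{4^{k-1}}^{4^k}\int_\Pi\Phi^k(\xi,t)\dd\xi\frac{\dd t}{t},\qquad
\mc J(\Phi):=\sum_k\int_\Pi(\Phi^{k+1}-\Phi^k)(\xi,4^k)\dd\xi.
\]

\begin{lemma}\label{lem:repr}
There are a constant $c_0$ and kernels $\phi_k$ with $\abs{\phi_k}\lesssim\gamma_{6\cdot4^k}$ such that for every family
\[
\sum_k\Lambda_k(F^k)=c_0\,\mc I(\Theta)+\sum_k\bigl(\Lambda_{\phi_k}(F^{k+1})-\Lambda_{\phi_k}(F^k)\bigr).
\]
\end{lemma}

\begin{proof}
Since $\gamma_t*\gamma_t*\gamma_t=\gamma_{3t}$, we have $\int_\Pi\Theta\dd\xi=\Lambda_{\psi_t}(F)$ with $\psi_t=t^{3/2}\gamma_{3t}'''$. A substitution gives $\int_{4^k}^\infty\psi_t(s)\frac{\dd t}t=\frac2s\bigl(\gamma_3''(2^{-k}s)-\gamma_3''(0)\bigr)$. Hence, with $c_0=-1/(2\gamma_3''(0))$,
\[
\frac{\ind_{\abs{s}>2^k}}{s}=c_0\int_{4^k}^\infty\psi_t(s)\frac{\dd t}t+\phi_k(s),\qquad
\phi_k(s):=\frac1s\Bigl(\frac{\gamma_3''(2^{-k}s)}{\gamma_3''(0)}-\ind_{\abs{s}\le2^k}\Bigr).
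\]
Take differences in $k$ and sum by parts.
\end{proof}

\section{Forms with scale-dependent entries}\label{sec:core}

\subsection{Energy inequalities}
Fix a variable $v\in\{x,y,z\}$, which we call a \emph{vertex}, and let $v',v''$ be the other two. Two of the kernels $A,B,C$ involve $v$. After multiplying them by constants and taking an adjoint where needed, they define an operator
\[
W=[W'\ \ W'']\colon L^2(\nu_{v'})\oplus L^2(\nu_{v''})\to L^2(\mu_v).
\]
Note that the target carries $\mu_v$ and not $\nu_v$. Put $G=WW^*$ and $G'=W'W'^*$. Let $R(\lambda)=\lambda/(1+\lambda)$, which is operator monotone on $[0,\infty)$, and let $f_n(\lambda)=\int_0^\lambda R^n$. Define
\[
H_n:=\tr\bigl(R(G)^nN_vR(G)N_v\bigr)\ge0.
\]
We often use that $\tr(XNYN)$ is increasing in $X,Y\ge0$ when $N$ is self-adjoint.

\begin{lemma}\label{lem:energy}
For every family and $n\ge1$ we have $\mc I(H_n)\le\mc J(\tr f_n(G))+n\,\mc J(\tr f_1(G'))$.
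\end{lemma}

\begin{proof}
Fix a triple and let $\Psi=\tr f_n(G)=\tr f_n(W^*W)$. It is smooth in $(\xi,t)$ and has Gaussian decay on $\Pi$, together with its derivatives. After the usual unitary identifications with $L^2(\R)$, the operator $W^*W$ depends linearly on $\mu_v$, and $G$ depends linearly on the pair $(\nu_{v'},\nu_{v''})$. By the Daletskii--Krein formula \cite[Chapter V]{Bh97}, the Hessian of $\tr f_n$ at an operator with eigenvalues $\lambda_a\geq 0$ is, in an eigenbasis,
\[
Q(X,Y)=\sum_{a,b}c_{ab}X_{ab}\overline{Y_{ab}},\qquad
c_{ab}=\frac{\sum_{l=0}^{n-1}R(\lambda_a)^lR(\lambda_b)^{n-1-l}}{(1+\lambda_a)(1+\lambda_b)}.
\]
Let $E$ be $Q(X,X)$ at $W^*W$ with $X=W^*N_vW$. In a basis of singular vectors we have $X_{ab}=(\lambda_a\lambda_b)^{1/2}(N_v)_{ab}$, so $E\ge H_n$. Let $E'$, $E''$, $E^\times$ be $Q(Y',Y')$, $Q(Y'',Y'')$, $Q(Y',Y'')$ at $G$, where $Y'=\sqrt t\,\partial_{\xi_{v'}}G$ and $Y''=\sqrt t\,\partial_{\xi_{v''}}G$. The heat equation and the chain rule give
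\[
t\partial_t\Psi=t\bigl(\partial_{\xi_v}^2+2\partial_{\xi_{v'}}^2+2\partial_{\xi_{v''}}^2\bigr)\Psi-E-2E'-2E'',\qquad
t\,\partial_{\xi_{v'}}\partial_{\xi_{v''}}\Psi=E^\times.
\]
The difference of any two partial derivatives is tangent to $\Pi$. Hence all second order partial derivatives of $\Psi$ have the same integral over $\Pi$, and
\[
t\partial_t\int_\Pi\Psi\dd\xi=\int_\Pi(5E^\times-E-2E'-2E'')\dd\xi.
\]
By Cauchy--Schwarz, $5E^\times\le4E'+2E''$. Integrating in $t$ and summing over $k$ yields
\[
\mc I(E)\le\mc J(\Psi)+2\,\mc I(E').
\]
Now repeat the computation with $n=1$ and $W''=0$. The terms $E''$ and $E^\times$ vanish, so $2\,\mc I(E_0')\le\mc J(\tr f_1(G'))$, where $E_0'=\tr\bigl((1+G')^{-1}Y'(1+G')^{-1}Y'\bigr)$. Finally $E'\le nE_0'$, because $c_{ab}\le n(1+\lambda_a)^{-1}(1+\lambda_b)^{-1}$ and $(1+G)^{-1}\le(1+G')^{-1}$.
\end{proof}

To estimate $\mc J$ we use, for $g$ equal to $f_n$ or to a finite linear combination of dilates of $f_1$, that
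\begin{equation}\label{eq:jump}
\tr g(G^{k+1})-\tr g(G^k)=2\int_0^1\re\tr\bigl(\Gamma_\theta^*(W^{k+1}-W^k)\bigr)\dd\theta,
\end{equation}
where $\Gamma_\theta$ is the operator $\Gamma:=g'(G)W$ formed from $(1-\theta)W^k+\theta W^{k+1}$. The pointwise hypotheses that we impose below pass to these convex combinations. In terms of kernels, with $u$ the variable in the domain of $W$ and with $L^2$ norms,
\begin{equation}\label{eq:grad}
\begin{gathered}
\nrm{\Gamma(\cdot,u)}\le\nrm{g'}_\infty\nrm{W(\cdot,u)},\qquad
\nrm{\Gamma(v,\cdot)}\le\nrm{g'}_\infty\nrm{W(v,\cdot)},\\
\abs{\Gamma(v,u)}\le\sup_{\lambda>0}\frac{\abs{g'(\lambda)}}{\sqrt\lambda}\,\nrm{W(v,\cdot)}\,\nrm{W(\cdot,u)}.
\end{gathered}
\end{equation}
Indeed, $\Gamma=g'(G)W=Wg'(W^*W)$, and the polar decomposition gives $\Gamma=WZW$ with $\nrm{Z}\le\sup\abs{g'(\lambda)}/\sqrt\lambda$.

For a compact operator $\mb F$ and $\tau>0$, let $\mb F_{\le\tau}$ be the part of its singular value decomposition with singular values at most $\tau$, and let $\mb F_\tau=\mb F_{\le\tau}-\mb F_{\le\tau/2}$. Write $H^v(\tau)$ for $H_1$ at the vertex $v$ when both kernels are divided by $\tau$. Sums over $\tau$ run over $2^\Z$.

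\begin{lemma}\label{lem:cubic}
\begin{enumerate}[(i)]
\item\label{it:pair} Let $\mb F',\mb F''$ be, in either order, the two operators among $\mb A,\mb B,\mb C$ and their adjoints that map into $L^2(\nu_v)$. Let $P_\tau$ be the projection onto the range of $\mb F'_\tau$. Then $\nrm{P_\tau D_v\mb F''_{\le\sigma}}_2^2\lesssim\tau^2H^v(\tau)$ for $\sigma\le\tau$.
\item\label{it:cubic} For $\tau_0\in2^\Z\cup\{\infty\}$ and every family,
\[
\mc I\bigl(\abs{\tr(D_x\mb A_{\le\tau_0}D_y\mb B_{\le\tau_0}D_z\mb C_{\le\tau_0})}\bigr)
\lesssim\sum_{v\in\{x,y,z\}}\sup_g\bigl(\mc J(\tr g(G))+\mc J(\tr g(G'))\bigr).
\]
Here $G,G'$ are formed at $v$ from the unscaled kernels, and $g$ runs over the finite partial sums of $\sum_{\tau\le\tau_0}\tau^3f_1(\,\cdot\,/\tau^2)$. These satisfy $0\le g'(\lambda)\lesssim\min\{\tau_0,\sqrt\lambda\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:pair} we may take $\tau=1$. Put $\widetilde W=[\mb F'\ \ \mb F'']$ and $\widetilde R=R(\widetilde W\widetilde W^*)$. Operator monotonicity gives $P_1\le5\widetilde R$ and $\mb F''_{\le\sigma}(\mb F''_{\le\sigma})^*\le2\widetilde R$, so it suffices to bound $\tr(\widetilde RD_v\widetilde RD_v)$. We have $\widetilde W^*D_v\widetilde W=W^*N_vW=:X$ and $W^*W\le\sqrt2\,\widetilde W^*\widetilde W$. Therefore
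\[
\tr(\widetilde RD_v\widetilde RD_v)=\tr\bigl(((1+\widetilde W^*\widetilde W)^{-1}X)^2\bigr)\le2\tr\bigl(((1+W^*W)^{-1}X)^2\bigr)=2H_1.
\]

For \ref{it:cubic}, telescope in $\tau$. The trace is a sum over $\tau\le\tau_0$ of three terms. In each of them one factor has the index $\tau$, and the other two have the index $\le\tau$ or $\le\tau/2$. If $P_\tau$ and $P_\tau'$ project onto the ranges of $\mb A_\tau$ and $\mb A_\tau^*$, then by \ref{it:pair}
\[
\abs{\tr(D_x\mb A_\tau D_y\mb B_{\le\tau}D_z\mb C_{\le\tau})}
\lesssim\tau\nrm{\mb C_{\le\tau}D_xP_\tau}_2\nrm{P_\tau'D_y\mb B_{\le\tau}}_2
\lesssim\tau^3\bigl(H^x(\tau)+H^y(\tau)\bigr).
\]
The other terms are alike. Now apply Lemma \ref{lem:energy} with $n=1$ for each $\tau$, and sum. The bound for $g'$ follows from $g'(\lambda)\le\sum_{\tau\le\tau_0}\tau\lambda/(\tau^2+\lambda)$.
\end{proof}

\subsection{The main estimate}
In the next proposition $\delta_j$ is the density of $F_0$ in the direction $e_j$. One should think of $S_j$ as the total measure of the segments on which $F_j$ is switched on or off.

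\begin{proposition}\label{prop:core}
Let $\eps\in(0,\frac12)$, $\delta_1,\delta_2\in(0,1]$ and $S_1,S_2>0$. Suppose that a family satisfies, for $j=1,2$,
\begin{enumerate}[(a)]
\item\label{it:a} $\abs{F_0^k}\le1$, $\ip{F_0^k}^{(j)}_{1,k}\le\delta_j$ and $\ip{F_j^k}^{(j)}_{2,k}\le1$ almost everywhere, for all $k$;
\item\label{it:b} $V:=\sum_k\nrm{F_0^{k+1}-F_0^k}_{L^1}\le\delta_jS_j$;
\item\label{it:c} $\int_{\R^2}(h_j+h_j^{1/\eps})\le S_j$, where $h_j:=\sum_k\ip{F_j^{k+1}-F_j^k}^{(j)}_{2,k}$.
\end{enumerate}
Then
\[
\Bigl|\sum_k\Lambda_k(F^k)\Bigr|\lesssim_\eps(\delta_1\delta_2)^{\frac12-\eps}\Bigl(S_1^{\frac12+\eps}S_2^{\frac12-\eps}+S_1^{\frac12-\eps}S_2^{\frac12+\eps}\Bigr).
\]
\end{proposition}

\begin{proof}
Throughout, $\Delta$ denotes the difference between the indices $k+1$ and $k$. We estimate the two terms in Lemma \ref{lem:repr}.

\textbf{Step 1: The kernels $\phi_k$.} By trilinearity, $\Lambda_{\phi_k}(F^{k+1})-\Lambda_{\phi_k}(F^k)$ is a sum of three terms, each containing one difference. By Cauchy--Schwarz in $s$, \eqref{eq:tails} and \ref{it:a}, the term with $\Delta F_0$ is $\lesssim\nrm{\Delta F_0}_{L^1}$. For $j=1,2$, the term with $\Delta F_j$ is $\lesssim\int M^{(j)}(F_0^*)\ip{\Delta F_j}^{(j)}_{2,k}$, where $F_0^*=\sup_k\abs{F_0^k}$. Since $F_0^*\le1$ and $\nrm{F_0^*}_{L^1}\le V$, the sum over $k$ is at most a constant times
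\[
V+\sum_{j=1}^2\nrm{F_0^*}_{L^{1/(1-\eps)}}\nrm{h_j}_{L^{1/\eps}}\le V+V^{1-\eps}(S_1^\eps+S_2^\eps).
\]
This is acceptable, as $V\le(\delta_1\delta_2S_1S_2)^{1/2}$.

\textbf{Step 2: Normalization.} Put
\[
\delta=(\delta_1\delta_2)^{1/2},\qquad S=\min\{S_1,S_2\},\qquad\beta_j=(S/S_j)^{1/2},\qquad\eta=\delta\min\{\beta_1,\beta_2\},
\]
and replace $F_j^k$ by $\beta_jF_j^k$ for $j=1,2$. Since $\beta_1\beta_2(S_1S_2)^{1/2}=S$, it now suffices to prove
\begin{equation}\label{eq:goal}
\mc I(\abs{\Theta})\lesssim\delta S\eta^{-\eps}.
\end{equation}
For $t\in[4^{k-1},4^k]$, the triples $F^k$, $F^{k+1}$ and their convex combinations satisfy $\abs{A}\le1$ and, by \eqref{eq:tails},
\begin{equation}\label{eq:rows}
\begin{aligned}
\nrm{A(\cdot,y)}_{L^1(\nu_x)}&\lesssim\delta_1,&\nrm{A(x,\cdot)}_{L^1(\nu_y)}&\lesssim\delta_2,\\
\nrm{B(y,\cdot)}_{L^2(\nu_z)}&\lesssim\beta_1,&\nrm{C(\cdot,x)}_{L^2(\nu_z)}&\lesssim\beta_2.
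\end{aligned}
\end{equation}
In particular $\nrm{\mb B},\nrm{\mb C}\lesssim1$, and $\nrm{\mb A}\lesssim\delta$ by Schur's test. At $t=4^k$ put
\[
d_0=\nrm{\Delta A}_{L^1(\nu_x\otimes\nu_y)},\qquad d_1=\nrm{\Delta B}_{L^1(\nu_y;L^2(\nu_z))},\qquad d_2=\nrm{\Delta C}_{L^1(\nu_x;L^2(\nu_z))}.
\]
By \ref{it:b}, \ref{it:c} and \eqref{eq:tails} we have, for $j=1,2$,
\begin{equation}\label{eq:var}
\sum_k\int_\Pi d_0\dd\xi=V\le\min\{S,\delta_jS/\beta_j^2\},\qquad\sum_k\int_\Pi d_j\dd\xi\lesssim S/\beta_j.
\end{equation}

\textbf{Step 3: A square function estimate.} We claim that
\begin{equation}\label{eq:square}
\mc I\bigl(\nrm{\mb CD_x\mb A}_2^2\bigr)+\mc I\bigl(\nrm{\mb AD_y\mb B}_2^2\bigr)\lesssim\delta^2S\eta^{-\eps}.
\end{equation}
By symmetry we only treat the first term. Let $A_0\colon L^2(\nu_y)\to L^2(\mu_x)$ and $C_0\colon L^2(\mu_x)\to L^2(\nu_z)$ have the kernels $A$ and $C$, and write $N=N_x$. Then $\mb CD_x\mb A=C_0NA_0$. By \eqref{eq:rows} there is an absolute constant $L$ such that
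\[
K:=(L\delta)^{-2}A_0A_0^*
\]
has norm at most $\frac12$ on $L^1(\mu_x)$ and on $L^2(\mu_x)$. For $\sigma>0$ and $\zeta\in(0,1]$ we work at the vertex $x$ with $W'=\sigma^{-1}C_0^*$ and $W''=\zeta^{1/2}(L\delta)^{-1}A_0$. Thus $G=G'+\zeta K$, and we write $R_\zeta=R(G)$.

We first show that for all integers $m\ge0$ and all $f\in L^2(\mu_x)$
\begin{equation}\label{eq:smooth}
\nrm{G^{1/2}R_\zeta^mf}_{L^2}\lesssim_m\varkappa_m\nrm{f}_{L^1},\qquad\varkappa_m:=\frac{\beta_2}\sigma+\frac{\zeta^m}\delta.
\end{equation}
Minkowski's inequality gives $\nrm{C_0f}_{L^2}\lesssim\beta_2\nrm{f}_{L^1}$ and $\nrm{A_0^*f}_{L^2}\le\nrm{f}_{L^1}$, which settles $m=0$. For $m\ge1$ write
\[
G^{1/2}R_\zeta^mf=R_\zeta^{m-1}G^{1/2}(1+G)^{-1}W'(\sigma^{-1}C_0f)+\zeta(1+G)^{-1}G^{1/2}R_\zeta^{m-1}Kf.
\]
Since $W'W'^*\le G$, the operator $G^{1/2}(1+G)^{-1}W'$ is a contraction. As $K$ is contractive on $L^1$, \eqref{eq:smooth} follows by induction.

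Take $n=2m+1$ and $\Gamma=R_\zeta^nW$. We have $\nrm{\Gamma^*f}_{L^2}=\nrm{G^{1/2}R_\zeta^nf}_{L^2}\lesssim\varkappa_m\nrm{f}_{L^1}$, so $\nrm{\Gamma(x,\cdot)}\lesssim\varkappa_m$ for almost every $x$. Moreover,
\[
R_\zeta^n=R_\zeta^mG^{1/2}(1+G)^{-1}G^{1/2}R_\zeta^m
\]
maps $L^1$ to $L^\infty$ with norm $\lesssim\varkappa_m^2$. Applying this to $A(\cdot,y)$, we see that the block of $\Gamma$ corresponding to $W''$ has a kernel bounded by a constant times $\varkappa_m^2\delta_1/\delta$. So \eqref{eq:jump} yields
\[
\abs{\Delta\tr f_n(G)}\lesssim\frac{\varkappa_m}{\sigma}d_2+\frac{\varkappa_m^2}{\delta_2}d_0.
\]
By \eqref{eq:grad} we also have $\abs{\Delta\tr f_1(G')}\lesssim\beta_2\sigma^{-2}d_2\le\varkappa_m\sigma^{-1}d_2$. Now Lemma \ref{lem:energy}, \eqref{eq:var} and $\eta\le\delta\beta_2$ give
\begin{equation}\label{eq:Hn}
\mc I\bigl(\tr(R_\zeta^{2m+1}NR_\zeta N)\bigr)\lesssim_m\frac{\varkappa_m^2S}{\beta_2^2}\le S\Bigl(\frac1\sigma+\frac{\zeta^m}\eta\Bigr)^2.
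\end{equation}
Since $R_\zeta\ge R(\zeta K)\ge\zeta K/2$, it follows that
\begin{equation}\label{eq:dressed}
\mc I\bigl(\nrm{R_\zeta^{2m+1}NA_0}_2^2\bigr)\lesssim_m\frac{\delta^2S}{\zeta}\Bigl(\frac1\sigma+\frac{\zeta^m}\eta\Bigr)^2.
\end{equation}
Put $R_0=R(G')$. Since $R_0\le R_1$ and $K\le2R_1$, the case $m=0$, $\zeta=1$ of \eqref{eq:Hn} gives
\begin{equation}\label{eq:crude}
\mc I(Z_\sigma^2)\lesssim\delta^2S\Bigl(\frac1\sigma+\frac1\eta\Bigr)^2,\qquad Z_\sigma:=\nrm{R_0^{1/2}NA_0}_2+\nrm{K^{1/2}NA_0}_2.
\end{equation}

Next we pass from small $\zeta$ to $\zeta=0$. Fix $m>2/\eps$ and $n=2m+1$. The formula
\[
R_\zeta=\bigl(1+\zeta(1+G')^{-1}K\bigr)^{-1}\bigl(R_0+\zeta(1+G')^{-1}K\bigr)
\]
shows that $\Phi(\zeta):=R_\zeta^nNA_0$ extends holomorphically to $\abs{\zeta}<2$, with $\nrm{\Phi(\zeta)}_2\lesssim_mZ_\sigma$ for $\abs{\zeta}\le1$. Let $\theta=\eta^{1/m}/2$. By Cauchy's estimate, the $m$-th finite difference of $\Phi$ at $0$ with step $\theta/m$ has norm $\lesssim_m\theta^mZ_\sigma$. Hence
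\[
\nrm{R_0^nNA_0}_2\lesssim_m\sum_{l=1}^m\nrm{\Phi(l\theta/m)}_2+\eta Z_\sigma.
\]
Combining this with \eqref{eq:dressed} and \eqref{eq:crude}, we obtain for $\sigma\lesssim1$
\[
\mc I\bigl(\nrm{(C_0)_\sigma NA_0}_2^2\bigr)\lesssim_m\sigma^2\,\mc I\bigl(\nrm{R_0^nNA_0}_2^2\bigr)\lesssim_m\delta^2S\eta^{-1/m}.
\]
Furthermore, \eqref{eq:crude} with $\sigma=\eta$ gives
\[
\mc I\bigl(\nrm{(C_0)_{\le\eta}NA_0}_2^2\bigr)\lesssim\eta^2\mc I(Z_\eta^2)\lesssim\delta^2S.
\]
The operator $C_0$ is the sum of $(C_0)_{\le\eta}$ and of $O(\log(2/\eta))$ pieces $(C_0)_\sigma$ with $\sigma=2^l\eta\lesssim1$, and these have orthogonal ranges. This proves \eqref{eq:square}.

\textbf{Step 4: Conclusion.} Choose $\tau_0\in2^\Z$ comparable to $\eta\delta$ such that $\nrm{\eta\mb A}\le\tau_0$ always holds. Write $\Theta=\Theta_{\rm low}+\Theta_{\rm high}$, where $\Theta_{\rm low}=\tr(D_x\mb AD_y\mb B_{\le\tau_0}D_z\mb C_{\le\tau_0})$ and
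\[
\Theta_{\rm high}=\sum_{\tau_0<\tau\lesssim1}\Bigl(\tr(D_x\mb AD_y\mb B_{\le\tau}D_z\mb C_\tau)+\tr(D_x\mb AD_y\mb B_\tau D_z\mb C_{\le\tau/2})\Bigr).
\]
We have $\mb C_\tau=P_\tau\mb C$ and $\mb B_\tau=\mb BP_\tau'$ with the corresponding projections on $L^2(\nu_z)$. So Lemma \ref{lem:cubic}\ref{it:pair} gives
\[
\abs{\Theta_{\rm high}}\lesssim\sum_{\tau_0<\tau\lesssim1}\tau H^z(\tau)^{1/2}\bigl(\nrm{\mb CD_x\mb A}_2+\nrm{\mb AD_y\mb B}_2\bigr).
\]
By the first bound in \eqref{eq:grad}, the jumps of the two energies associated with $H^z(\tau)$ are $\lesssim\tau^{-2}(\beta_1d_1+\beta_2d_2)$. Thus $\mc I(\tau^2H^z(\tau))\lesssim S$ by Lemma \ref{lem:energy} and \eqref{eq:var}. There are $O(\log(2/\eta))$ values of $\tau$, since $\eta\le\delta$. Cauchy--Schwarz and \eqref{eq:square} now give $\mc I(\abs{\Theta_{\rm high}})\lesssim\delta S\eta^{-\eps}$.

For $\Theta_{\rm low}$ we apply Lemma \ref{lem:cubic}\ref{it:cubic} to the kernels $\eta A,B,C$. At the vertex $z$ the jumps are $\lesssim\tau_0(\beta_1d_1+\beta_2d_2)$, as before. At the vertex $x$ we have $\nrm{W(x,\cdot)}\lesssim\beta_2+\eta\lesssim\beta_2$. By the second bound in \eqref{eq:grad}, the change of $C$ contributes $\lesssim\tau_0\beta_2d_2$. By the third bound, the change of $\eta A$ contributes $\lesssim\eta^2d_0$. The vertex $y$ is symmetric, and the energies $\tr g(G')$ obey the same bounds. By \eqref{eq:var} we conclude that
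\[
\mc I(\abs{\Theta_{\rm low}})\lesssim\eta^{-1}(\tau_0+\eta^2)S\lesssim\delta S.
\]
This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the main result}\label{sec:main}
Theorem \ref{thm:main} is obtained in two stages:
\begin{itemize}
\item an estimate for $A_1$ weights on lines, deduced from Proposition \ref{prop:core};
\item a Rubio de Francia iteration along lines, modelled on \cite[Section 4]{LN19}.
\end{itemize}

\begin{theorem}\label{thm:A1}
Let $q\in(2,\infty)$ and $U_j\in A_1^{(j)}$ for $j=1,2$. Then
\[
\int_{\R^2}T_*(F_1,F_2)^{q/2}(U_1U_2)^{1/2}\lesssim\prod_{j=1}^2\Bigl(\int_{\R^2}\abs{F_j}^qU_j\Bigr)^{1/2},
\]
with a constant depending only on $q$ and on an upper bound for the two characteristics.
\end{theorem}

\begin{proof}
\textbf{Step 1: Reduction to characteristic functions.} The integral of $\abs{F_1(x+s,y)F_2(x,y+s)/s}$ over a dyadic annulus is $\lesssim\prod_j(M^{(j)}\abs{F_j}^2)^{1/2}$. This function satisfies the asserted estimate, since $A_1\subseteq A_{q/2}$. So we may restrict to dyadic truncations. By monotone and dominated convergence we may also restrict to scales $\abs{k}\le N$, and to functions supported in a bounded set on which $U_1,U_2$ are bounded above and below.

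After linearizing the supremum, we must estimate
\[
\Xi:=\sum_{\abs{k}\le N}\Lambda_k\bigl(F_0\ind_{\{k_-\le k\le k_+\}},F_1,F_2\bigr),\qquad F_0=g_0(U_1U_2)^{1/q},\quad F_j=g_jU_j^{-1/q},
\]
by $\nrm{g_0}_{L^{(q/2)'}}\nrm{g_1}_{L^q}\nrm{g_2}_{L^q}$, where $k_\pm$ are measurable functions on $\R^2$. By multilinear Marcinkiewicz interpolation \cite[Chapter 3]{Th06}, it suffices to prove
\begin{equation}\label{eq:restricted}
\abs{\Xi}\lesssim\abs{E_0}^{1-\theta_1-\theta_2}\abs{E_1}^{\theta_1}\abs{E_2}^{\theta_2}\qquad\text{whenever }\abs{g_j}\le\ind_{E_j},
\end{equation}
for all $(\theta_1,\theta_2)$ near $(1/q,1/q)$. Let $\kappa$ be as in \eqref{eq:RH} for both weights. Fix $\alpha$ and $\eps>0$ with
\[
\frac1{q(1+\kappa)}<\alpha,\qquad\alpha+2\eps<\frac1q<\frac12-\eps.
\]
We prove \eqref{eq:restricted} for $\theta_1,\theta_2\in(\alpha+2\eps,\frac12-\eps)$.

\textbf{Step 2: Decomposition.} Fix $j\in\{1,2\}$. Consider the dyadic segments $I$ parallel to $e_j$ with $2^{-N}\le\abs{I}\le2^N$, where segments are measured by their length. Let $m_E(I)$ be the largest density of a set $E$ in $3I'$, over all such segments $I'\supseteq I$. Define integers $i(I)$ and $a(I),b(I)\ge0$ by
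\[
2^{i(I)}\le\essinf_{3I}U_j<2^{i(I)+1},\qquad
\tfrac12<2^{a(I)}m_{E_0}(I)\le1,\qquad\tfrac12<2^{b(I)}m_{E_j}(I)\le1.
\]
Segments with $m_{E_0}(I)=0$ or $m_{E_j}(I)=0$ do not contribute to $\Xi$ and are discarded. When $I$ shrinks, $i(I)$ does not decrease and $a(I),b(I)$ do not increase. By the $A_1$ condition there is an integer $L$ such that $\abs{i(I)-i(I')}<L$ whenever $\abs{I}=\abs{I'}$ and $3I\cap3I'\ne\emptyset$.

For $j=1,2$ fix integers $a_j,b_j,u_j\ge0$ and a residue class $n_j$ modulo $L$. Let $\mc T_{j,i}$ consist of the segments parallel to $e_j$ with $(i(I),a(I),b(I))=(i,a_j,b_j)$. This collection is convex: it contains every dyadic segment lying between two of its members. Let $O^k_{j,i}$ be the union of the $3I$ with $I\in\mc T_{j,i}$ and $\abs{I}=2^k$. For fixed $j$ and $k$, the sets $O_{j,i}^k$ with $i\in n_j$ are disjoint. Put
\[
\widetilde F_j^k:=2^{b_j/2}\sum_{i\in n_j}2^{i/q}F_j\ind_{O^k_{j,i}},\qquad j=1,2.
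\]
Let $\ell_j=\lfloor\log_2U_j\rfloor$. Call $P\in\R^2$ \emph{active at $k$} if $k_-(P)\le k\le k_+(P)$ and if, for $j=1,2$, the number $i=\ell_j(P)-u_j$ lies in $n_j$ and the dyadic segment of length $2^k$ through $P$ parallel to $e_j$ lies in $\mc T_{j,i}$. Put $\widetilde F_0^k:=2^{-(\ell_1+\ell_2)/q}F_0$ at the points active at $k$, and $\widetilde F_0^k:=0$ elsewhere.

If $P$ is active at $k$ and $\abs{s}\le2^k$, then $P+se_j\in O^k_{j,\ell_j(P)-u_j}$. Consequently
\begin{equation}\label{eq:decomp}
\Xi=\sum_{(a_j,b_j,u_j,n_j)_{j=1,2}}2^{(u_1+u_2)/q}\,2^{-(b_1+b_2)/2}\sum_k\Lambda_k(\widetilde F^k).
\end{equation}

\textbf{Step 3: The hypotheses of Proposition \ref{prop:core}.} We verify them for the family $\widetilde F^k$, up to constant factors, with
\[
\delta_j=\min\{2^{-a_j},2^{-(1+\kappa)u_j}\},\qquad S_j=\min\{2^{a_j}\abs{E_0},2^{b_j}\abs{E_j}\}.
\]
We have $\abs{\widetilde F_0^k}\lesssim\ind_{E_0}$ and $\abs{\widetilde F_j^k}\le2^{b_j/2}\ind_{E_j}$. For $I\in\mc T_{j,i}$, the density of $E_j$ in $3I$ is at most $2^{-b_j}$, and by \eqref{eq:RH}
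\begin{equation}\label{eq:density}
\abs{I\cap E_0\cap\{U_j\ge2^{i+u_j}\}}\lesssim\delta_j\abs{I}.
\end{equation}
This gives \ref{it:a}.

Now fix $j$ and a line parallel to $e_j$. Let $\mc T=\bigcup_{i\in\Z}\mc T_{j,i}$ on this line. It is again convex, and we let $O$ be the union of its members. By the weak type $(1,1)$ bound for $M^{(j)}$, the integral of $\abs{O}$ over all lines is $\lesssim S_j$. Let $\mc L$ be the set of dyadic segments $J$ such that, for some $i$, exactly one of $J$ and its parent lies in $\mc T_{j,i}$. We claim that
\begin{equation}\label{eq:carleson}
\sum_{J\in\mc L}\abs{J}\lesssim\abs{O},\qquad\sum_{J\in\mc L,\,J\subseteq J_0}\abs{J}\lesssim\abs{J_0}\quad\text{for all dyadic }J_0.
\end{equation}
Those $J$ for which exactly one of $J$ and its parent lies in $\mc T$ form, by convexity, two disjoint collections inside $O$. For the remaining $J$, both lie in $\mc T$ and $i(J)$ exceeds the value at the parent. Inside a given $I_0\in\mc T$, such $J\subsetneq I_0$ with $i(J)=i$ are disjoint and lie in $\{U_j\ge2^i\}$, so their total length is $\lesssim2^{i(I_0)-i}\abs{I_0}$. Summing over $i>i(I_0)$ and over the maximal $I_0\in\mc T$, respectively the maximal $I_0\in\mc T$ contained in $J_0$, proves \eqref{eq:carleson}.

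By convexity, the set of $k$ at which a given point is active is an interval, and $\widetilde F_0^k$ takes one value there. A point that is ever active lies in a maximal member $J\in\mc L$ of some $\mc T_{j,i}$, and in the set \eqref{eq:density} for $I=J$. So \ref{it:b} follows from \eqref{eq:density} and \eqref{eq:carleson}.

For \ref{it:c} we count boundary segments, as in \cite{MTT02}. Suppose that $\widetilde F_j^{k+1}(P)\ne\widetilde F_j^k(P)$. Let $I$ be the dyadic segment of length $2^{k+1}$ containing $P$. Among $I$, its two neighbours and their six children, some lie in a certain $\mc T_{j,i}$ and some do not. Then either one of the children lies in $\mc L$, or exactly one of two adjacent segments of length $2^{k+1}$ lies in $\mc T_{j,i}$. In the second case, follow the two chains of ancestors until they meet, or indefinitely if they never do. Membership changes along one of the chains, which gives a $J\in\mc L$ having the common point as an endpoint. In both cases $P$ is within distance $O(2^k)$ of an endpoint of some $J\in\mc L$ with $\abs{J}\ge2^k$. Together with \ref{it:a}, this gives, for an absolute constant $c$,
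\[
h_j\lesssim\sum_{J\in\mc L}h_J,\qquad h_J:=\sum_{2^k\le\abs{J}}\ind_{\{\operatorname{dist}(\cdot,\partial J)\le c2^k\}}.
\]
The function $h_J$ is supported in a fixed dilate of $J$, and $\nrm{h_J}_{L^r}\lesssim_r\abs{J}^{1/r}$ for all $r<\infty$. In particular $\int h_j\lesssim\abs{O}$. For $1<r<1/(1-\eps)$ and $f\ge0$ on the line, H\"older's inequality and \eqref{eq:carleson} yield
\[
\int fh_j\lesssim\sum_{J\in\mc L}\abs{J}\inf_J(Mf^r)^{1/r}\lesssim\int_O(Mf^r)^{1/r}\lesssim\abs{O}^\eps\nrm{f}_{L^{1/(1-\eps)}}.
\]
Hence $\int h_j^{1/\eps}\lesssim\abs{O}$. Integrating over all lines gives \ref{it:c}.

\textbf{Step 4: Summation.} By Proposition \ref{prop:core}, each term of \eqref{eq:decomp} is bounded by a constant times a sum of two products over $j=1,2$ of the factors
\[
2^{u_j/q-b_j/2}\,\delta_j^{\frac12-\eps}S_j^{\frac12\pm\eps},
\]
taken with opposite signs. We use
\[
\delta_j^{\frac12-\eps}\le2^{-(1+\kappa)\alpha u_j}2^{-(\frac12-\eps-\alpha)a_j},\qquad
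S_j^{\frac12\pm\eps}\le(2^{b_j}\abs{E_j})^{\theta_j}(2^{a_j}\abs{E_0})^{\frac12\pm\eps-\theta_j}.
\]
The $j$-th factor is then at most
\[
2^{-((1+\kappa)\alpha-\frac1q)u_j}\,2^{-(\theta_j-\alpha-2\eps)a_j}\,2^{-(\frac12-\theta_j)b_j}\,\abs{E_j}^{\theta_j}\abs{E_0}^{\frac12\pm\eps-\theta_j}.
\]
All three geometric series converge, and \eqref{eq:restricted} follows.
\end{proof}

We now extrapolate.

\begin{theorem}\label{thm:general}
Let $q\in(2,\infty)$ and let $\mc X_1,\mc X_2$ be $q$-convex Banach function spaces over $\R^2\times\Omega$. Suppose that $M^{(j)}$ is bounded on $(\mc X_j^q)'$ for $j=1,2$. Then
\[
\nrm{T_*(F_1,F_2)}_{\mc X_1\cdot\mc X_2}\lesssim\nrm{F_1}_{\mc X_1}\nrm{F_2}_{\mc X_2},
\]
with a constant depending only on $q$ and on bounds for the two maximal operators.
\end{theorem}

\begin{proof}
Put $\mc Y_j=\mc X_j^q$, so that $(\mc X_1\cdot\mc X_2)^{q/2}=\mc Y_1^{1/2}\cdot\mc Y_2^{1/2}$. Let $h\ge0$ have norm one in the K\"othe dual of this space. By (F1) we have $h\le(h_1h_2)^{1/2}$ with $h_j>0$ and $\nrm{h_j}_{\mc Y_j'}\le2$. Let $c_j$ be the norm of $M^{(j)}$ on $\mc Y_j'$, and set
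\[
U_j:=\sum_{n=0}^\infty(2c_j)^{-n}(M^{(j)})^nh_j.
\]
Then $h_j\le U_j$ and $\nrm{U_j}_{\mc Y_j'}\le4$. Moreover, $U_j(\cdot,\omega)\in A_1^{(j)}$ with characteristic at most $2c_j$ for almost every $\omega$. By Theorem \ref{thm:A1} and Cauchy--Schwarz in $\omega$,
\[
\int_{\R^2\times\Omega}T_*(F_1,F_2)^{q/2}h\lesssim\prod_{j=1}^2\Bigl(\int_{\R^2\times\Omega}\abs{F_j}^qU_j\Bigr)^{1/2}\lesssim\prod_{j=1}^2\nrm{F_j}_{\mc X_j}^{q/2}.
\]
Taking the supremum over $h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F2) and the openness of the Muckenhoupt classes, there is a $q\in(2,\min\{p_1,p_2\})$ such that $X_j^q$ is $\UMD$ and $w_j^{p_j}\in A^{(j)}_{r_j}$, where $r_j=p_j/q$. For $\mc X_j=L^{p_j}(w_j^{p_j};X_j)$ we have
\[
(\mc X_j^q)'=L^{r_j'}\bigl(w_j^{p_j(1-r_j')};(X_j^q)'\bigr),
\]
and $M^{(j)}$ is bounded on this space by (F2) and (F3). By H\"older's inequality, $\mc X_1\cdot\mc X_2$ embeds contractively into $L^p(w^p;X)$. So the result follows from Theorem \ref{thm:general}.
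\end{proof}

\section{Applications}\label{sec:appl}
For functions on $\R^2\times\Omega$ we write $\widetilde\Lambda_{s_0,s_1}(F):=\int_\Omega\Lambda_{s_0,s_1}(F(\cdot,\omega))\dd\omega$. All estimates below are uniform in $s_0,s_1$.

\subsection{Iterated Lebesgue spaces}
For the bilinear Hilbert transform, the condition in the next theorem is the one found in \cite{BM16}. The case $n=0$ is \cite[Theorem B]{LLWW26}.

\begin{theorem}\label{thm:iterated}
Let $p_j^l\in(1,\infty)$ for $j=0,1,2$ and $l=0,\ldots,n$, with $\sum_j1/p_j^l=1$ for every $l$. If
\[
\sum_{j=0}^2\max\Bigl\{\frac12,\frac1{p_j^0},\ldots,\frac1{p_j^n}\Bigr\}<2,
\]
then $\widetilde\Lambda_{s_0,s_1}$ is bounded on $\prod_{j=0}^2L^{p_j^0}\bigl(\R^2;L^{p_j^1}(\cdots L^{p_j^n})\bigr)$.
\end{theorem}

\begin{proof}
Let $\theta^l=(1/p_j^l)_j$, and let $\mb e_0,\mb e_1,\mb e_2$ be the vertices of the simplex in which these points lie. For $\{i,j,m\}=\{0,1,2\}$ consider the parallelogram $P_j=\frac12([\mb e_j,\mb e_i]+[\mb e_j,\mb e_m])$. Its relative interior is given by $\theta_i,\theta_m\in(0,\frac12)$. By Theorem \ref{thm:main} and the symmetry of \eqref{eq:sym}, the estimate holds if all $\theta^l$ lie in the relative interior of the same $P_j$.

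The hypothesis provides $t_j>0$ with $\sum_jt_j=1$ and $\theta_j^l<(1+t_j)/2$ for all $j$ and $l$. Now
\[
\sum_jt_jP_j=\sum_{i<j}\frac{t_i+t_j}2[\mb e_i,\mb e_j]=\Bigl\{\theta:\sum_j\theta_j=1,\ 0\le\theta_j\le\frac{1+t_j}2\Bigr\}.
\]
The relative interior of a sum of convex sets is the sum of their relative interiors. Hence $\theta^l=\sum_jt_j\theta^{l,j}$ with $\theta^{l,j}$ in the relative interior of $P_j$. Complex interpolation finishes the proof.
\end{proof}

\subsection{The bilinear Hilbert transform}
For $(\alpha,\beta)\in\R^2\setminus\{0\}$ let
\[
\operatorname{BHT}^*_{\alpha,\beta}(f_1,f_2)(u):=\sup_{0<s_0<s_1}\Bigl|\int_{s_0<\abs{s}\le s_1}f_1(u+\alpha s)f_2(u+\beta s)\frac{\dd s}s\Bigr|.
\]

\begin{corollary}
Let $X_j$, $X$, $p_j$ and $p$ be as in Theorem \ref{thm:main}, let $w_j^{p_j}\in A_{p_j/2}(\R)$ and put $w=w_1w_2$. Then
\[
\operatorname{BHT}^*_{\alpha,\beta}\colon L^{p_1}(w_1^{p_1};X_1)\times L^{p_2}(w_2^{p_2};X_2)\to L^p(w^p;X)
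\]
is bounded, uniformly in $\alpha$ and $\beta$.
\end{corollary}

\begin{proof}
We use the transference of \cite[Appendix B]{KTZ15}. Complete $u=\alpha x+\beta y$ to linear coordinates $(u,v)$ with Jacobian one. The weights $w_j(u)^{p_j}$ lie in $A^{(j)}_{p_j/2}$, uniformly in $\alpha,\beta$. Apply Theorem \ref{thm:main} to $F_j=f_j(u)\ind_{\abs{v}\le2L}$. For fixed $R$ and large $L$, all truncations with $s_1\le R$ agree with those of the bilinear Hilbert transform on $\{\abs{v}\le L\}$. Divide by $L^{1/p}$, and then let $R\to\infty$.
\end{proof}

\subsection{Sparse domination}
We call a collection $\mc S$ of squares \emph{sparse} if there are disjoint sets $E_Q\subseteq Q$ with $\abs{E_Q}\ge\abs{Q}/18$. We write $\ip{F}_{r,Q}$ for the $L^r$ average of $F$ over $Q$.

\begin{theorem}\label{thm:sparse}
Let $r_0,r_1,r_2\in(1,\infty)$ satisfy $1/r_i+1/r_j<1$ for all $i\ne j$. Then for all bounded, compactly supported $F_0,F_1,F_2$
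\begin{equation}\label{eq:sparse}
\abs{\Lambda_{s_0,s_1}(F)}\lesssim\sup_{\mc S\text{ sparse}}\sum_{Q\in\mc S}\abs{Q}\prod_{j=0}^2\ip{F_j}_{r_j,Q}.
\end{equation}
\end{theorem}

\begin{proof}
Decreasing the $r_j$ if necessary, we may assume that $\vartheta:=2(\sum_j1/r_j-1)>0$. Then $\vartheta<1$, and
\begin{equation}\label{eq:convex}
\frac1{r_j}=\frac\vartheta2+\frac{1-\vartheta}{q_j}\qquad\text{with }q_j\in(1,\infty),\quad\sum_j\frac1{q_j}=1.
\end{equation}
We interpolate estimates on stopping regions, in the manner of \cite{CCDO17}. Write $2^{k(Q)}$ for the side length of a dyadic square $Q$. Let $\mc T$ be a finite set of dyadic subsquares of $Q_0$ which contains $Q_0$ and, with any other member, also its parent. Put
\[
\Lambda_{\mc T}(F):=\sum_{Q\in\mc T}\Lambda_{k(Q)}(F_0\ind_Q,F_1,F_2),\qquad\nrm{f}_{\mc T,r}:=\max_{Q\in\mc T}\ip{f}_{r,3Q}.
\]
We claim that
\begin{equation}\label{eq:tree}
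\abs{\Lambda_{\mc T}(F)}\lesssim\abs{Q_0}\prod_{j=0}^2\nrm{F_j}_{\mc T,r_j}.
\end{equation}
The children of members of $\mc T$ that do not belong to $\mc T$ form a partition $\mc B$ of $Q_0$.

\emph{The exponents $(q_0,q_1,q_2)$.} For small $s_0$,
\[
\Lambda_{\mc T}(F)=\Lambda_{s_0,2^{k(Q_0)}}(F_0\ind_{Q_0},F_1,F_2)-\sum_{P\in\mc B}\Lambda_{s_0,2^{k(P)}}(F_0\ind_P,F_1,F_2).
\]
The term belonging to a square only involves $F_1,F_2$ on its triple. So \eqref{eq:tree} follows from Theorem \ref{thm:iterated} with $n=0$.

\emph{The exponents $(2,2,2)$.} Normalize $\nrm{F_j}_{\mc T,2}=1$. Let $F_0^k$ be the restriction of $F_0$ to the union of the $Q\in\mc T$ with $k(Q)=k$. Let $F_1^k,F_2^k$ be the restrictions of $F_1,F_2$ to the union of the corresponding $3Q$. Then $\Lambda_{\mc T}(F)=\sum_k\Lambda_k(F^k)$, and $F_j^k$ has $L^2$ averages $\lesssim1$ on all squares of side $2^k$. Hence $\nrm{\mb A}_2,\nrm{\mb B}_2,\nrm{\mb C}_2\lesssim1$.

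The differences $F_j^{k+1}-F_j^k$ are supported within distance $O(2^k)$ of the boundaries of those $P\in\mc B\cup\{Q_0\}$ with $k(P)\ge k$. Summing the Gaussian tails, we get at $t=4^k$
\[
\sum_k\int_\Pi\bigl(\nrm{\Delta\mb A}_2+\nrm{\Delta\mb B}_2+\nrm{\Delta\mb C}_2\bigr)\dd\xi
\lesssim\sum_{P\in\mc B\cup\{Q_0\}}\sum_{k\le k(P)}2^k2^{k(P)}\lesssim\abs{Q_0}.
\]
This quantity controls both terms in Lemma \ref{lem:repr}. For $\mc I(\Theta)$, use Lemma \ref{lem:cubic}\ref{it:cubic} with $\tau_0=\infty$ and \eqref{eq:jump}, noting that $\nrm{\Gamma}_2\lesssim\nrm{W}_2^2\lesssim1$. For the other term, use trilinearity and
\[
\abs{\Lambda_{\phi_k}(F)}\lesssim\int_\Pi\int\abs{ABC}\dd(\nu_x\otimes\nu_y\otimes\nu_z)\dd\xi\le\int_\Pi\nrm{\mb A}_2\nrm{\mb B}_2\nrm{\mb C}_2\dd\xi.
\]

The general case of \eqref{eq:tree} follows from \eqref{eq:convex} and the three lines lemma, applied to the functions $\abs{F_j}^{r_j(\zeta/2+(1-\zeta)/q_j)}\sgn F_j$.

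Now let $s_0,s_1\in2^\Z$ and tile the plane by dyadic squares $Q_0$ of side $s_1$. In each $Q_0$ select the maximal dyadic $P$ such that $\ip{F_j}_{r_j,3P}>c\ip{F_j}_{r_j,3Q_0}$ for some $j$. For a large constant $c$, they cover at most half of $Q_0$. Apply \eqref{eq:tree} to the subsquares of $Q_0$ of side larger than $s_0$ that lie in no selected $P$, and repeat the procedure in each $P$. This gives \eqref{eq:sparse}, with $\mc S$ consisting of the triples of all squares at which the procedure is started.

For general $s_0,s_1$ there are at most two further terms, with kernels $\lesssim2^{-k}\ind_{\abs{s}\le2^k}$ for some $k$. On a dyadic square $Q$ of side $2^k$, such a term with absolute values inside is $\lesssim\abs{Q}\prod_j\ip{F_j}_{r_j,3Q}$. This holds for $(2,2,2)$ by Cauchy--Schwarz, for $(q_0,q_1,q_2)$ by H\"older's inequality, and hence for \eqref{eq:convex}. The triples of the dyadic squares of one size form a sparse collection, so the proof is complete.
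\end{proof}

The right-hand side of \eqref{eq:sparse} is $\lesssim\int\prod_j(M\abs{F_j}^{r_j})^{1/r_j}$, where $M$ is the maximal operator over squares. So (F3) and H\"older's inequality give a second family of vector-valued bounds, in which one of the $r_j$ may be close to $1$.

\begin{corollary}
Let $r_0,r_1,r_2$ be as in Theorem \ref{thm:sparse}. Let $X_j\in\UMD_{r_j,\infty}$ with $X_0\cdot X_1\cdot X_2\hookrightarrow L^1(\Omega)$, and let $p_j\in(r_j,\infty)$ with $\sum_j1/p_j=1$. If $w_j^{p_j}\in A_{p_j/r_j}(\R^2)$ and $w_0w_1w_2=1$, then $\widetilde\Lambda_{s_0,s_1}$ is bounded on $\prod_{j=0}^2L^{p_j}(w_j^{p_j};X_j)$.
\end{corollary}

\subsection{Sharpness}
All restrictions come from a single scale.

\begin{proposition}\label{prop:sharp}
Let $r_1,r_2\in[1,\infty)$ with $1/r_1+1/r_2>1$.
\begin{enumerate}[(i)]
\item\label{it:s1} For any $p_j\in(r_j,\infty)$ there are weights with $w_j^{p_j}\in A^{(1)}_{p_j/r_j}\cap A^{(2)}_{p_j/r_j}$ for which the scalar estimate in Theorem \ref{thm:main} fails.
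\item\label{it:s2} There are $X_j\in\UMD_{r_j,\infty}$ for which the unweighted estimate in Theorem \ref{thm:main} fails for all $p_1,p_2$.
\item\label{it:s3} The sparse bound \eqref{eq:sparse} fails for every $r_0\in[1,\infty)$. The same holds for the other two pairs of indices.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=[-1,-\frac12]^2$. For $0\le l<n$ let $f_l$ be the indicator function of
\[
\bigl\{(x,y)\in[-5,5]^2:l/n\le x+y<(l+1)/n\bigr\}.
\]
Then $T_{1/2,4}(f_l,f_l)\ge1/(3n)$ on $E$.

For \ref{it:s1} take $w_j=\abs{x+y}^{\alpha_j}$ with $\alpha_j+1/p_j$ slightly less than $1/r_j$. These weights are comparable to $1$ on $E$, whereas $\prod_j\nrm{f_0w_j}_{L^{p_j}}\approx\prod_jn^{-\alpha_j-1/p_j}=o(1/n)$.

For \ref{it:s2} take $X_j=\ell^{q_j}$ with $q_j>r_j$ and $1/q:=1/q_1+1/q_2>1$, and let $F_1=F_2=(f_l)_{l<n}$. These functions have bounded norms, whereas the output has $\ell^q$ norm at least $n^{1/q-1}/3$ on $E$.

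For \ref{it:s3} take $F=(\ind_E,f_0,f_0)$, so that $\Lambda_{1/2,4}(F)\gtrsim1/n$. A square meeting both $E$ and the support of $f_0$ has side at least $\frac12$, and a sparse collection contains $O(1)$ such squares of each dyadic size. Since $\sum_j1/r_j>1$, the right-hand side of \eqref{eq:sparse} is $\lesssim n^{-1/r_1-1/r_2}=o(1/n)$. For the pair $(0,1)$ use the indicator functions of $[0,1]\times[0,1/n]$, $[1,4]\times[0,1/n]$ and $[0,1]\times[2,3]$. The pair $(0,2)$ is symmetric.
\end{proof}

\end{document}
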